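\documentclass{llncs}
\usepackage{amsmath,amssymb}

\begin{document}

\newcommand{\NP}{{\bf NP}}
\newcommand{\sP}{{\bf \#P}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\title{Hard Tiling Problems with a Simple Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Moore and Robson proved that it is $\NP$-complete to decide whether
right trominoes can tile a given finite region of the square lattice.
We give a short new proof, by a direct reduction from 3-Colorability
of arbitrary graphs.  Our region is a rectangle with a regular array
of one-cell holes, some of them filled in, and with some extra cells
on its boundary.  No planar satisfiability problem, graph drawing or
routing of wires is needed.  The same argument shows that counting
tilings is $\sP$-complete, and that both results persist when the
square tetromino is added.
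\end{abstract}

\section{Introduction}

Whether copies of a few given shapes can fill a given region is an
easy question to ask, and often a hard one to answer.  Dominoes are
tractable, since a domino tiling is a perfect matching, but one more
cell per tile is enough to change this.  Beauquier, Nivat, R\'emila
and Robson \cite{bnrr} showed that the problem is $\NP$-complete for
the straight tromino, and Moore and Robson \cite{mr} showed the same
for the right, or L-shaped, tromino.  For the right tromino together
with the square tetromino, Moore and Robson also proved that counting
tilings is $\sP$-complete.

Their proof for the right tromino alone goes through a planar cubic
form of 1-in-3 Satisfiability, whose hardness takes most of the work.
Horiyama, Ito, Nakatsuka, Suzuki and Uehara \cite{horiyama} used a
graph orientation problem and crossover gadgets instead, and settled
the counting problem as well.  Two simpler proofs have appeared since.
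The MIT--ULB CompGeom Group \cite{ulb} start from planar matching and
satisfiability problems and use orthogonal graph drawings.  The MIT
Hardness Group \cite{mit} need only wire, turn, equalizer and 1-in-3
gadgets, once they have shown that a planar orientation problem is
$\NP$-hard.  In each of these proofs a suitably restricted problem is
shown to be hard, its graph is drawn on the lattice, and the vertices
and edges of the drawing are replaced by gadgets.

The proof given here dispenses with these stages.  From any graph $G$
with $n \ge 1$ vertices and $e$ edges we write down, by explicit
coordinates, a region $R$ such that
\begin{equation}
\label{eq:main}
\#\{\mbox{tilings of } R\} \;=\;
2^{\,n+3e} \cdot \#\{\mbox{proper 3-colorings of } G\},
\end{equation}
whether or not the square tetromino is allowed along with the right
tromino.  For both sets of tiles, it follows that deciding whether a
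tiling exists is $\NP$-complete and counting tilings is
$\sP$-complete.  The only outside results we use are the corresponding
facts about 3-colorings.

The idea is that a right tromino with its corner on a given cell makes
two independent choices, left or right and up or down, so horizontal
and vertical signals pass through each other at no cost.  Akagi,
Canale and Villagra \cite{pegs} used this independence to solve the
problem in polynomial time when all the corner cells are prescribed.
We prescribe one cell of each tile by a classical coloring and area
argument (see \cite{golomb} for this kind of reasoning), but in some
places we let that cell be an end of its tile.  This couples the two
directions just enough to make the problem hard.

Section~\ref{sec:grids} describes all the tilings of a family of
perforated rectangles, and Section~\ref{sec:colorings} uses this
description to prove (\ref{eq:main}).  We close with some remarks and
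questions.

\section{Building grids with tiles}
\label{sec:grids}

A region is a finite set of cells $(x,y) \in \mathbb{Z}^2$, given as a
list.  The right tromino is a $2 \times 2$ block with any one cell
removed, and the square tetromino is the whole block.  As in
\cite{mr}, the {\em existence} problem asks whether a region has a
tiling and the {\em counting} problem asks how many it has.  A tiling
is a certificate that can be checked in polynomial time, so these
problems lie in $\NP$ and $\sP$.

Take a rectangle of cells whose four corner cells have even
coordinates, and remove the cells with both coordinates odd.  What is
left is a union of {\em lines}, namely the {\em rows} at even $y$ and
the {\em columns} at even $x$.  We call a cell where a row meets a
column a {\em hub}, and the other cells of a line its {\em links}.  We
allow two modifications.
\begin{itemize}
\item A line may be extended, at one end only, by one more link,
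called its {\em spur}.  A line without a spur is {\em plain}.
\item A removed cell may be put back.  We then call it a {\em plug}.
\end{itemize}
The result is a {\em grid} if it has exactly as many plugs as plain
lines.

Consider a grid with $h$ hubs and $p$ plugs.  A line through $k$ hubs
has $k$ links if it has a spur and $k-1$ if it is plain.  Each hub is
on two lines, so there are $2h-p$ links, and the area of the grid is
$h+(2h-p)+p=3h$.  Now a $2 \times 2$ block has just one cell with both
coordinates even, so no tile covers two hubs.  A tiling therefore has
at least $h$ tiles containing hubs, and these already cover at least
$3h$ cells.  Hence {\em every tile is a tromino and contains exactly
one hub}.  In particular the square tetromino can never be used.  The
possible tiles are shown in Figure~\ref{fig:tiles}.

\begin{figure}[ht]
\begin{verbatim}
          |               | *                 *
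          o -             o                 o -

       two links      sink of a row    sink of a column
\end{verbatim}
\caption{The three ways to cover a hub, up to reflection in the axes.
Each symbol is one cell: {\tt o} is a hub, a horizontal or vertical
stroke is a link of a row or column, and {\tt *} is a plug.}
\label{fig:tiles}
\end{figure}

Each link is thus covered together with an adjacent hub on its own
line, and we say that at this hub the line {\em points} toward that
link.  No tile contains two links of the same line.  So if a line has
a spur, the hub next to the spur points to it, the next hub must cover
the link between them, and so on: the line points toward its spur at
every hub.  On a plain line there is one link fewer than there are
hubs, so exactly one hub covers none of them.  We call this hub the
line's {\em sink}.  Working outward from the sink in the same way, we
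see that the line points toward its sink at every other hub.

The tile at a sink consists of the sink, a link of the crossing line,
and a plug.  We say that the plain line {\em takes} this plug.  This
is the only way a plug can be covered, so we arrive at the following
description.

\medskip\noindent
{\em The tilings of a grid correspond one-to-one to the ways of
choosing, for each plain line, a sink on it and a diagonally adjacent
plug for it to take, such that
\begin{enumerate}
\item[{\rm (A)}] every plug is taken exactly once, and
\item[{\rm (B)}] at each sink, the crossing line points to the side on
which the chosen plug lies.
\end{enumerate}
Here each line points toward its spur or sink, and has no direction at
its own sink.}
\medskip

We have just seen that a tiling gives such a choice, and is determined
by it.  Conversely, given a choice satisfying (A) and (B), join each
hub to the links it points to, and each sink to its plug.  Every link
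is then used once, and by (A) so is every plug.  A hub that is not a
sink forms a right tromino with its two links, and by (B) a sink forms
one with its one link and its plug.

\section{Coloring Graphs with Right Trominoes}
\label{sec:colorings}

We now use the columns of a grid to choose colors and its rows to
check them.  Deciding whether a graph has a proper 3-coloring is
$\NP$-complete \cite{gjs}, and counting its proper 3-colorings is
$\sP$-complete under polynomial-time Turing reductions; the latter is
the case of a triangle in the theorem of Dyer and Greenhill \cite{dg}
on counting graph homomorphisms.  Neither fact involves any
restriction on the graph.

\subsection{The reduction}

Let $G$ have vertices $0,\ldots,n-1$ and $e$ edges.  We name the three
colors $1$, $5$ and $9$, and let the coordinate $x=10v+c$ stand for
giving vertex $v$ the color $c$.  The {\em conflicts} are the
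following $m=n+3e$ pairs of coordinates, listed in any order:
\begin{align*}
&\{10v+1,\;10v+9\} &&\mbox{for each vertex $v$,}\\
&\{10v+c,\;10w+c\} &&\mbox{for each edge $vw$ and each color $c$.}
\end{align*}

We start with the rectangle $0 \le x \le 10n$, $0 \le y \le 4m+6$.
For $t=0,\ldots,m+1$, {\em band} $t$ consists of the rows $y=4t$ and
$y=4t+2$, together with any plugs at height $4t+1$.  Bands $0$ and
$m+1$ are {\em outer}, and the others are {\em inner}.  The region $R$
is obtained by adding spurs and plugs as follows; see
Figure~\ref{fig:region}.
\begin{enumerate}
\item Each column $x=0,10,\ldots,10n$ has a spur at the top.
\item In each outer band, the lower row has a spur on the left and the
upper row has one on the right.  There are plugs at $x=10v+3$ and
$x=10v+7$ for every vertex $v$.
\item Inner band $t$ has two plugs, at $x=a$ and $x=b$, where
$\{a,b\}$ is the $t$th conflict.
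\end{enumerate}
There are $4n$ plain columns, $2m$ plain rows and $4n+2m$ plugs, so
$R$ is a grid.  It has area $O(nm)$ and can be written down in
polynomial time.

\begin{figure}[t]
\begin{verbatim}
    |         |         |
    o-o-o-o-o-o-o-o-o-o-o-
    | |*| |*| | |*| |*| |   outer
   -o-o-o-o-o-o-o-o-o-o-o
    | | | | | | | | | | |
    o-o-o-o-o-o-o-o-o-o-o
    | | | | |*| | | | |*|   {9,19}
    o-o-o-o-o-o-o-o-o-o-o
    | | | | | | | | | | |
    o-o-o-o-o-o-o-o-o-o-o
    | | |*| | | | |*| | |   {5,15}
    o-o-o-o-o-o-o-o-o-o-o
    | | | | | | | | | | |
    o-o-o-o-o-o-o-o-o-o-o
    |*| | | | |*| | | | |   {1,11}
    o-o-o-o-o-o-o-o-o-o-o
    | | | | | | | | | | |                   A         F
    o-o-o-o-o-o-o-o-o-o-o                   AABBCCDDEEFF
    | | | | | |*| | | |*|   {11,19}         G BIC JDE L
    o-o-o-o-o-o-o-o-o-o-o                  GGHHIIJJKKLL
    | | | | | | | | | | |                   M H O P K R
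    o-o-o-o-o-o-o-o-o-o-o                   MMNNOOPPQRR
    |*| | | |*| | | | | |   {1,9}           aaN c d QQf
    o-o-o-o-o-o-o-o-o-o-o                   abbccddeeff
    | | | | | | | | | | |                   g b i j e l
    o-o-o-o-o-o-o-o-o-o-o-                  gghhiijjkkll
    | |*| |*| | |*| |*| |   outer           m nho pqk r
   -o-o-o-o-o-o-o-o-o-o-o                  mmnnooppqqrr
\end{verbatim}
\caption{On the left, the region $R$ when $G$ is a single edge, with
one symbol per cell.  On the right, with one letter per tile, a tiling
of the region for a single vertex, which gives that vertex the
color~5.}
\label{fig:region}
\end{figure}

\subsection{Switches and conflicts}

We count the choices that satisfy (A) and (B), beginning with the
outer bands.  Their rows have spurs, so their plugs must be taken by
columns.  For $x=10v+3$ or $x=10v+7$, the top and bottom plugs at $x$
can be taken only by the columns $x-1$ and $x+1$, which therefore take
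one each.  We call this pair of columns a {\em switch}.  Throughout
the inner bands, the column that takes the top plug points up and the
other points down, so a switch is set to $\up\dn$ or $\dn\up$.  Each
setting arises in exactly one way: the two rows of an outer band point
in opposite directions, so of a column's two hubs next to a given
plug, exactly one satisfies (B).

The switches account for all the plain columns.  Hence the two plugs
of an inner band are taken by its two rows, one each.  Fix the
settings of the switches, and for odd $x$ let $u_x$ be the number of
the two columns $x \pm 1$ that point up in the inner bands.  By (B),
the lower row of an inner band can take a plug at $x$ using any of
$u_x$ sinks, and the upper row using any of $2-u_x$.  So the band for
the conflict $\{a,b\}$ can be completed in
\begin{equation}
\label{eq:band}
u_a(2-u_b)+(2-u_a)u_b
\end{equation}
ways.  This is $0$ if $u_a=u_b=2$, and it is $2$ if $u_a=1$ or
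$u_b=1$.  Different inner bands impose no conditions on each other, so
the number of tilings with the given settings is the product of
(\ref{eq:band}) over all $m$ conflicts.

Each vertex $v$ has two switches, lying between two columns whose
spurs make them point up.  Their four settings are as follows.
\[
\begin{array}{c@{\qquad}c@{\quad}c@{\quad}c}
\mbox{columns } 10v,\,10v+2,\ldots,10v+10
   & u_{10v+1} & u_{10v+5} & u_{10v+9}\\[2pt]
\hline
\up \quad \up\,\dn \quad \up\,\dn \quad \up & 2 & 1 & 1\\
\up \quad \dn\,\up \quad \up\,\dn \quad \up & 1 & 2 & 1\\
\up \quad \dn\,\up \quad \dn\,\up \quad \up & 1 & 1 & 2\\
\up \quad \up\,\dn \quad \dn\,\up \quad \up & 2 & 0 & 2
\end{array}
\]
The last setting gives no tilings, because of the conflict
$\{10v+1,10v+9\}$.  Each of the other three singles out one color $c$
with $u_{10v+c}=2$, and has the value $1$ at the other two colors.
The settings that remain are thus the assignments of a color to every
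vertex.  If the two ends of some edge get the same color, the
corresponding conflict contributes a factor $0$.  Otherwise every
conflict contributes a factor $2$.

So each proper 3-coloring gives $2^m$ tilings and there are no others,
which is (\ref{eq:main}).  In particular $R$ can be tiled if and only
if $G$ is 3-colorable, and dividing the number of tilings by $2^m$
gives the number of colorings.  This proves the result we set out to
show: {\em for the right tromino, alone or together with the square
tetromino, the existence problem on the square lattice is
$\NP$-complete and the counting problem is $\sP$-complete.}

\section{Discussion}

We have recovered the two-dimensional tiling results of Moore and
Robson, and the $\sP$-completeness result of Horiyama et al.\ for the
right tromino, from a single family of regions.  These regions are
connected, and their holes are isolated single cells.  The other
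results of \cite{mr}, on planar cubic 1-in-3 Satisfiability and on
bars in three and four dimensions, are not used here and we have not
reproved them.

The hardness comes entirely from the plugs.  Without them the rows and
columns do not interact, which is why planarity never becomes an
issue.  With them, a pair of rows can compare two distant places
across any number of columns.  The logic built on top of this is
traditional: two switches make a three-way choice just as two extra
variables split a clause into three, and forbidding pairs of choices
is the device in Karp's reduction from Satisfiability to Clique
\cite{karp}.

The construction suggests some questions.
\begin{enumerate}
\item Our reduction multiplies the number of solutions by $2^m$, so
unlike those of \cite{mr,horiyama} for counting it is not
parsimonious.  Is there an equally short reduction that is?
\item Is there a similar family of regions for the straight tromino?
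\item Our regions have many holes, so they say nothing about the
question, raised in \cite{mr}, of tiling simply-connected regions with
right trominoes.  How does the complexity depend on the number of
holes?
\end{enumerate}

\end{document}
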